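\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On an approximate duality for modular functions and its applications to integral lattices and vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an approximate duality for the low-order coefficients of vector-valued modular functions with nonnegative coefficients. It implies that the shadow bound $n/12$ of Rains and Sloane extends asymptotically from unimodular lattices to all integral lattices, and that it does so in a counting form. If $L$ is integral of rank $n$, then at least $(1-o(1))\sqrt{\det L}$ cosets of $L$ in $L^*$ contain a vector of norm at most $n/12+o(n)$, uniformly in $L$. This number of cosets is sharp. The same results hold, with $c/24$ in place of $n/12$, for the Neveu--Schwarz modules of rational vertex operator superalgebras with positive conformal weights.
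\end{abstract}

\section{Introduction}

Modular forms have been used to find short lattice vectors since the work of Siegel \cite{Siegel} and of Mallows, Odlyzko and Sloane \cite{MOS}. They showed that an even unimodular lattice of rank $n$ has a nonzero vector of norm at most $2\lfloor n/24\rfloor+2$, where the norm of $x$ means $\ip{x}{x}$. For odd unimodular lattices the same argument only gives about $n/8$. Using the positivity of the theta series of the shadow, Rains and Sloane \cite{RS} proved that the bound $2\lfloor n/24\rfloor+2$ holds for odd lattices too, except for $n=23$, where it is $3$. H\"ohn \cite{Hoehn} obtained the analogous bound $c/24+1$ for the minimal weight of a self-dual vertex operator superalgebra of central charge $c$.

The subject of this paper is what remains of these bounds without self-duality. Let $L$ be a positive definite integral lattice, so that $L$ has index $\det L$ in its dual $L^*$. Must $L^*$ have a nonzero vector of norm at most about $n/12$, and if so, how many cosets of $L$ contain such a vector? The corresponding question in conformal field theory was raised by Hellerman \cite{Hellerman}. He proved that every unitary theory has a non-vacuum primary field of dimension at most $c/6+O(1)$, and he asked whether this can be halved, as the self-dual case suggests.

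Let us review what is known. The classical method imposes more vanishing conditions on a theta series than its space of modular forms can accommodate. It has been extended to modular lattices of certain small levels \cite{Quebbemann,RS} and to duals of certain maximal lattices \cite{BN}. However, the relevant spaces grow with the level, and the method gives no uniform statement. For a general integral lattice one can use that $\det L^*\le1$ and apply a sphere packing bound. The bound of Kabatiansky and Levenshtein \cite{KL} gives a vector of norm about $n/9.79$. The asymptotic value of the Cohn--Elkies linear program, which was conjectured in \cite{ACHLT} and, to our knowledge, proved in 2026, gives $n/\pi^2\approx n/9.87$. These bounds fall short of $n/12$ by a constant factor, and the vector they produce may lie in $L$. For conformal field theories, Hartman, Maz\'a\v{c} and Rastelli \cite{HMR} improved Hellerman's bound to $c/8+1/2$ for $c\ge12$.

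We show that the constant $1/12$ holds with no condition on determinant, level or parity. Every integral lattice that is not unimodular has a vector of norm at most $n/12+O(n^{1/3})$ in $L^*\setminus L$. Moreover, for each $\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{eq:intro}
\#\Bigl\{x+L : x\in L^*,\ \ip{x}{x}\le \frac n{12}+C_\delta\,n^{1/3}\Bigr\}\ \ge\ (1-\delta)\sqrt{\det L}
\end{equation}
for every integral lattice $L$ of rank $n$. The factor $1-\delta$ cannot be replaced by a number larger than one. We prove the same results for rational vertex operator superalgebras. This answers Hellerman's question, to leading order in $c$, for diagonal rational theories, including the fermionic ones. We make no claim about non-diagonal or irrational theories.

The proofs rest on a duality statement that may be useful elsewhere. For an even lattice it reads as follows. There are nonnegative functions $u$ and $v$ on $L^*/L$, both supported on the cosets counted in \eqref{eq:intro}, such that
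\begin{equation}\label{eq:introdual}
\norm{u}=1 \quad\text{and}\quad \norm{v-\hat u}\ \text{is small},
\end{equation}
where $\hat u$ is the unitary finite Fourier transform of $u$. Given \eqref{eq:introdual}, the bound \eqref{eq:intro} is the uncertainty principle of Donoho and Stark \cite{DS}.

We derive \eqref{eq:introdual} in Section~\ref{sec:duality}. Like Siegel, we divide by a power of the discriminant $\Delta$, and we then apply the expansion of Rademacher and Zuckerman \cite{RZ}. Its vector-valued form \cite{DMMV} is a familiar tool for rational conformal field theories, see, e.g., \cite{CM} and \cite[Appendix D]{Landscape}. The difficulty here is that the polar part is unknown and has arbitrarily many components. A convexity argument shows that the direction of the main term is nevertheless almost constant on some interval of length one. In the odd case we also use the positivity of the shadow, an idea due to Conway and Sloane \cite{CS} which is central in \cite{RS}. The main results are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:examples} contains examples and consequences for codes.

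\section{Preliminaries}

We first list the properties of theta series and characters that we need. Throughout, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$ for $\tau$ in the upper half-plane. We write $\eta$ for Dedekind's function and put $\Delta=\eta^{24}$. Vectors carry the Euclidean norm, matrices carry the operator norm, and inequalities between vectors are meant componentwise.

\subsection{Character vectors}

Let $I$ be a finite set with a distinguished element $0$, and let $c>0$. A \emph{character vector} of central charge $c$ is a family $F=(F_a)_{a\in I}$ of holomorphic functions on the upper half-plane of the form
\[
F_a(\tau)=q^{h_a-c/24}\sum_{m=0}^\infty f_a(m)q^m,\qquad f_a(m)\ge0,\quad f_a(0)>0,\quad h_a\ge h_0=0,
\]
together with a symmetric unitary matrix $S$ such that $F(-1/\tau)=SF(\tau)$. The map $\tau\mapsto\tau+1$ acts on $F$ by a diagonal unitary matrix. Hence, for every $\gamma\in SL_2(\Z)$, there is a unitary matrix $U_\gamma$ with
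\begin{equation}\label{eq:unitary}
F(\tau)=U_\gamma F(\gamma\tau).
\end{equation}
For $\gamma\tau=-1/\tau$ we take $U_\gamma=S$. Our examples have two further properties.
\begin{itemize}
\item[(A)] We have $S_{0a}>0$ for all $a\in I$, and each matrix $N_a=S\diag(S_{ab}/S_{0b})_{b\in I}\,S^{-1}$ has nonnegative entries.
\item[(B)] There are a map $\psi\colon I\to I$ with $\psi^2=\mathrm{id}$ and signs $s_a=\pm1$ such that $S_{\psi a,b}=s_bS_{ab}$ and $s_{\psi a}=s_a$ for all $a,b\in I$.
\end{itemize}
Property (B) always holds with the trivial choice $\psi=\mathrm{id}$, $s_a=1$. When (A) holds, we put $d_a=S_{0a}/S_{00}$. The following fact is standard.

\begin{lemma}\label{lem:PF}
If (A) holds, then $\norm{N_a}=d_a$ and $|S_{ab}|\le S_{00}d_ad_b$ for all $a,b\in I$.
\end{lemma}

\begin{proof}
The nonnegative matrix $N_a$ has the positive eigenvector $(S_{b0})_{b\in I}$ with eigenvalue $d_a$, so its spectral radius is $d_a$. Thus $|S_{ab}/S_{0b}|\le d_a$. Since $N_a$ is normal, its norm equals its spectral radius.
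\end{proof}

\subsection{Integral lattices}\label{sec:lattices}

Let $L$ be a positive definite integral lattice of rank $n$. Its vectors of even norm form a sublattice $L_0$ of index one or two. Put $I=L_0^*/L_0$ and
\[
F_a(\tau)=\eta(\tau)^{-n}\sum_{x\in a}q^{\ip{x}{x}/2},\qquad a\in I.
\]
By Poisson summation, this is a character vector with
\[
c=n,\qquad h_a=\tfrac12\min_{x\in a}\ip{x}{x},\qquad S_{ab}=|I|^{-1/2}e(-\ip{a}{b}).
\]
The entry $(N_a)_{bb'}$ equals $1$ if $b'=a+b$ and $0$ otherwise. Hence (A) holds, and $d_a=1$.

If $L$ is even, we make the trivial choice in (B). If $L$ is odd, we pick $x_0\in L\setminus L_0$ and put $\psi a=a+x_0$ and $s_a=e(\ip{a}{x_0})$. Then (B) holds because $2x_0\in L_0$ and $\ip{x_0}{x_0}\in\Z$. In both cases $s_a=1$ exactly when $a\subset L^*$, and then $a\cup\psi a$ is a coset of $L$. The classes with $s_a=-1$ make up the shadow of an odd lattice.

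\subsection{Vertex operator superalgebras}\label{sec:vosa}

We call a vertex operator superalgebra $V=V_{\bar0}\oplus V_{\bar1}$ of central charge $c>0$ \emph{positive rational} if the following conditions hold.
\begin{itemize}
\item The even part $V_{\bar0}$ is simple, of CFT type, isomorphic to its contragredient, rational and $C_2$-cofinite.
\item Every irreducible $V_{\bar0}$-module other than $V_{\bar0}$ has positive conformal weight.
\item The odd part $V_{\bar1}$ is zero, or it is a simple current of order two with weights in $\frac12+\Z$.
\end{itemize}
Let $W^a$, $a\in I$, be the irreducible $V_{\bar0}$-modules, with $W^0=V_{\bar0}$. Let $F_a$ be the character of $W^a$, let $h_a$ be its conformal weight, and let $a'$ label its contragredient.

By Zhu's theorem \cite{Zhu}, $F$ transforms under a representation of $SL_2(\Z)$ generated by a matrix $S$ and by $T=\diag(e(h_a-c/24))$. In particular, $S=TSTST$. Huang \cite{Huang} proved that $S$ is symmetric, that $(S^{-1})_{ab}=S_{a'b}$, and that $(N_a)_{bb_1}$ is the multiplicity of $W^{b_1}$ in $W^a\boxtimes W^b$. By \cite[Section 4]{DJX}, the numbers $d_a$ are the quantum dimensions, and they are positive. Also $S_{00}>0$, since $F_0(i/t)\sim S_{00}e^{2\pi tc/24}$ as $t\to\infty$.

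The matrix $N_{a'}$ is the transpose of $N_a$ and commutes with it. Their eigenvalues on a common eigenvector are therefore conjugate, that is, $S_{a'b}=\overline{S_{ab}}$. Hence $S$ is unitary, and $F$ is a character vector satisfying (A).

If $V_{\bar1}=0$, we make the trivial choice in (B). Otherwise, write $V_{\bar1}=W^f$, and define $W^{\psi a}=W^f\boxtimes W^a$ and $s_a=S_{fa}/S_{0a}$. As $N_f$ is the permutation matrix of $\psi$, we have $s_a=\pm1$ and $S_{\psi a,b}=s_bS_{ab}$. Note that $s_0=d_f=1$. Comparing the $(f,a)$ and $(0,\psi a)$ entries of $S=TSTST$ gives
\[
s_a=e(h_f+h_a-h_{\psi a}).
\]
Thus $s_a=1$ exactly when $h_{\psi a}-h_a\in\frac12+\Z$. In particular, $s_{\psi a}=s_a$, and (B) holds.

By the \emph{Neveu--Schwarz modules} of $V$ we mean the spaces $W=W^a\oplus W^{\psi a}$ with $s_a=1$ if $V_{\bar1}\ne0$, and the modules $W=W^a$ if $V_{\bar1}=0$. We let $h(W)$ be the lowest weight in $W$, and we put
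\[
d(W)=d_a=d_{\psi a},\qquad \mathcal D(V)=\Bigl(\sum_W d(W)^2\Bigr)^{1/2}.
\]
If $V_{\bar1}=0$, then $\mathcal D(V)=1/S_{00}$. Otherwise the rows $0$ and $f$ of $S$ are orthogonal, so $\sum_a s_ad_a^2=0$ and $\mathcal D(V)=1/(2S_{00})$.

\section{An approximate duality}\label{sec:duality}

In this section $F$ is a character vector of central charge $c$, and $0<\varepsilon\le1/12$. No estimate will depend on the size of $I$. Let $r$ be the least positive integer with $2^{2-12r}\le\varepsilon$, and put
\begin{equation}\label{eq:parameters}
w=12r,\qquad B=\frac c{24}+r,\qquad A=\Bigl\lceil\Bigl(\frac{32\pi^2B}{\varepsilon^4}\Bigr)^{1/3}\Bigr\rceil,\qquad H(c,\varepsilon)=B+2A.
\end{equation}
For fixed $\varepsilon$ we have $H(c,\varepsilon)=c/24+O(1+c^{1/3})$. For instance,
\begin{equation}\label{eq:explicit}
H(c,\tfrac1{12})\le\frac c{24}+130(c+24)^{1/3}+3.
\end{equation}

Let $G=F/\Delta^r$, and write $G_a=\sum_m g_a(m)q^m$, where $m$ runs through $h_a-B+\Z$. Since $1/\Delta$ has nonnegative coefficients, $g_a(m)\ge0$. Also $g_a(m)=0$ for $m<h_a-B$. We collect the polar part of $G$ in the entire function $p(x)=\sum_{\ell\ge0}p_\ell x^\ell$ with values in $\C^I$, where
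\begin{equation}\label{eq:p}
(p_\ell)_a=2\pi\sum_{0<y\le B}g_a(-y)\,\frac{(2\pi)^\ell(2\pi y)^{\ell+w+1}}{\ell!\,(\ell+w+1)!}.
\end{equation}
Here $-y$ runs through the negative exponents of $G_a$. The vectors $p_\ell$ are nonnegative, and they are nonzero because $g_0(-B)>0$.

The first lemma is the Rademacher expansion \cite{RZ,DMMV} of $G$. We include the argument to fix the normalization.

\begin{lemma}\label{lem:rademacher}
For each reduced fraction $\nu/k\in(0,1)$ there are a unitary matrix $U_{\nu/k}$ and vectors $p_{\ell,\nu/k}$ with $\norm{p_{\ell,\nu/k}}\le\norm{p_\ell}$ such that
\begin{equation}\label{eq:rademacher}
g_a(m)=\bigl(Sp(m)\bigr)_a+\sum_{\nu/k}\frac{e(-m\nu/k)}{k^{w+2}}\sum_{\ell\ge0}\Bigl(\frac m{k^2}\Bigr)^{\ell}\bigl(U_{\nu/k}\,p_{\ell,\nu/k}\bigr)_a
\end{equation}
for all $a\in I$ and all positive $m\in h_a-B+\Z$.
\end{lemma}

\begin{proof}
The number $g_a(m)$ is the integral of $G_a(\tau)e(-m\tau)$ over a period. We integrate along Rademacher's path of order $Q$, see \cite[Chapter 5]{Apostol}. It consists of one arc of the Ford circle at $\nu/k$ for each reduced fraction $\nu/k\in[0,1)$ with $k\le Q$. The substitution $\tau=\nu/k+iz/k^2$ turns this arc into a clockwise arc of the circle $K\colon|z-\frac12|=\frac12$, whose endpoints satisfy $|z|\le\sqrt2\,k/Q$.

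Choose $\gamma\in SL_2(\Z)$ with bottom row $(k,-\nu)$, let $\nu'$ be its top left entry, and put $U_{\nu/k}=U_\gamma$. For $k=1$ we take $\nu'=0$, so that $U_{0/1}=S$. Since $i^w=1$, equation \eqref{eq:unitary} gives
\[
G(\tau)=(z/k)^w\,U_{\nu/k}\,G(\nu'/k+i/z).
\]
The arc therefore contributes
\[
\frac{i\,e(-m\nu/k)}{k^{w+2}}\int z^we^{2\pi mz/k^2}\bigl(U_{\nu/k}\,G(\nu'/k+i/z)\bigr)_a\,dz.
\]

Split $G$ into its polar part and the rest. The rest is bounded inside $K$, where $\operatorname{Re}(1/z)\ge1$, and we integrate it along the chord. The polar part is bounded on $K$, and we extend its integral to all of $K$. The chord and the added arcs contribute $O(k^{-w-2}(k/Q)^{w+1})$. Summed over all fractions this is $O(Q^{-w})$, which tends to zero as $Q\to\infty$.

For $y>0$, the substitution $t=1/z$ gives
\begin{align*}
i\int_K z^we^{2\pi xz+2\pi y/z}\,dz&=\frac1i\int_{1-i\infty}^{1+i\infty}t^{-w-2}e^{2\pi yt+2\pi x/t}\,dt\\
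&=2\pi\sum_{\ell\ge0}\frac{(2\pi x)^\ell(2\pi y)^{\ell+w+1}}{\ell!\,(\ell+w+1)!}.
\end{align*}
This proves \eqref{eq:rademacher}, where $p_{\ell,\nu/k}$ is given by \eqref{eq:p} with the extra factor $e(-y\nu'/k)$ inside the sum. The bound on its norm follows from $g_a(-y)\ge0$.
\end{proof}

We cannot apply the unitarity of $S$ to \eqref{eq:rademacher} directly, since different components are sampled at different points $m$. The next lemma removes this obstacle. For $x>0$ let $\omega(x)=p(x)/\norm{p(x)}$.

\begin{lemma}\label{lem:rotation}
There is an integer $M$ with $A\le M\le2A-1$ such that
\[
\int_M^{M+1}\norm{\omega'(x)}^2\,dx\le\frac{\varepsilon^2}4.
\]
\end{lemma}

\begin{proof}
Let $D=x\,d/dx$. From \eqref{eq:p} we get $(\ell+1)^2p_{\ell+1}\le4\pi^2Bp_\ell$, and hence $D^2p\le4\pi^2Bx\,p$ for $x>0$. Since $p_\ell\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
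\bigl((Dp)_a\bigr)^2\le (p)_a\,(D^2p)_a\qquad\text{for all }a\in I.
\end{equation}
It follows that $0\le Dp\le2\pi\sqrt{Bx}\,p$. Thus the function $\varphi=\ip{Dp}{p}/\norm{p}^2$ satisfies
\[
0\le\varphi(x)\le2\pi\sqrt{Bx}.
\]

We have $D\omega=Dp/\norm{p}-\varphi\,\omega$, so $\norm{D\omega}^2=\norm{Dp}^2/\norm{p}^2-\varphi^2$. Summing \eqref{eq:CS} over $a$ gives $\ip{D^2p}{p}\ge\norm{Dp}^2$. Therefore
\[
D\varphi=\frac{\ip{D^2p}{p}+\norm{Dp}^2}{\norm{p}^2}-2\varphi^2\ge2\norm{D\omega}^2,
\]
that is, $\norm{\omega'(x)}^2\le\varphi'(x)/(2x)$. Integrating, we obtain
\[
\int_A^{2A}\norm{\omega'(x)}^2\,dx\le\frac{\varphi(2A)}{2A}\le\pi\sqrt{2B/A}.
\]
One of the $A$ unit intervals in $[A,2A]$ contributes at most $\pi\sqrt{2B}\,A^{-3/2}$. By \eqref{eq:parameters}, this is at most $\varepsilon^2/4$.
\end{proof}

We can now prove the duality announced in \eqref{eq:introdual}.

\begin{lemma}\label{lem:duality}
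There are nonnegative vectors $u,v\in\R^I$, supported on $\{a:h_a<H(c,\varepsilon)\}$, such that $\norm{u}=1$ and $\norm{v-Su}\le\varepsilon$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{lem:rotation}. For $a\in I$, let $m_a$ be the unique element of $h_a-B+\Z$ in $[M,M+1)$. Put
\[
u=\omega(M),\qquad v_a=\frac{g_a(m_a)}{\norm{p(m_a)}}.
\]
Both vectors are nonnegative. If $u_a\ne0$, then $G_a$ has a negative exponent, so $h_a<B$. If $v_a\ne0$, then $h_a-B\le m_a<2A$. This proves the assertion on the supports.

By Lemma~\ref{lem:rademacher} we have $v-Su=E+E'$, where
\[
E_a=\bigl(S\omega(m_a)\bigr)_a-\bigl(S\omega(M)\bigr)_a=\int_M^{m_a}\bigl(S\omega'(x)\bigr)_a\,dx,
\]
and where $E'_a$ is the double sum in \eqref{eq:rademacher} at $m=m_a$, divided by $\norm{p(m_a)}$. The Cauchy--Schwarz inequality and the unitarity of $S$ give
\[
\norm{E}^2\le\int_M^{M+1}\norm{S\omega'(x)}^2\,dx\le\frac{\varepsilon^2}4.
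\]

For $k\ge2$ we have $m_a/k^2\le(M+1)/4\le M/2$. Moreover, $\norm{p(m_a)}\ge\norm{p(M)}$. Hence
\[
|E'_a|\le\frac1{\norm{p(M)}}\sum_{\nu/k}k^{-w-2}\sum_{\ell\ge0}(M/2)^\ell\,\bigl|(U_{\nu/k}\,p_{\ell,\nu/k})_a\bigr|.
\]
The coefficients on the right no longer depend on $a$. We take norms and use $M^\ell\norm{p_\ell}\le\norm{p(M)}$ to get
\[
\norm{E'}\le\sum_{k\ge2}k^{-w-1}\sum_{\ell\ge0}2^{-\ell}\le2^{1-w}\le\frac\varepsilon2. \qedhere
\]
\end{proof}

For an odd lattice, Lemma~\ref{lem:duality} concerns the even sublattice, and it leaves open the possibility that $u$ and $v$ are concentrated on the shadow. Their nonnegativity rules this out. Assuming (B), we define the set of \emph{light} indices by
\begin{equation}\label{eq:X}
X=\bigl\{a\in I: s_a=1,\ \min(h_a,h_{\psi a})<H(c,\varepsilon)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:NS}
Assume (B). There are nonnegative vectors $u,v\in\R^I$, supported on $X$, such that $\norm{u}=1$ and $\norm{v-Su}\le3\varepsilon$.
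\end{lemma}

\begin{proof}
Let $(Px)_a=x_{\psi a}$ and $(Zx)_a=s_ax_a$. These are commuting self-adjoint involutions. By (B) we have $PS=SZ$, and transposing gives $SP=ZS$. For signs $\alpha,\beta$ put $\Pi_{\alpha\beta}=\frac14(1+\alpha P)(1+\beta Z)$. These four orthogonal projections sum to the identity, and $S\Pi_{\alpha\beta}=\Pi_{\beta\alpha}S$.

Take $u,v$ from Lemma~\ref{lem:duality}, and write $u_{\alpha\beta}=\Pi_{\alpha\beta}u$ and $v_{\alpha\beta}=\Pi_{\alpha\beta}v$. Then
\begin{equation}\label{eq:blocks}
\norm{v_{\beta\alpha}-Su_{\alpha\beta}}\le\varepsilon.
\end{equation}
A nonnegative vector $x$ satisfies $|x_a-x_{\psi a}|\le x_a+x_{\psi a}$, so
\begin{equation}\label{eq:positive}
\norm{u_{-\beta}}\le\norm{u_{+\beta}},\qquad\norm{v_{-\beta}}\le\norm{v_{+\beta}}.
\end{equation}
Let $t=\norm{u_{++}}$. Then $\norm{u_{-+}}\le t$. Using \eqref{eq:positive} and \eqref{eq:blocks} alternately, we also find
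\[
\norm{u_{--}}\le\norm{u_{+-}}\le\norm{v_{-+}}+\varepsilon\le\norm{v_{++}}+\varepsilon\le t+2\varepsilon.
\]
Hence $1=\norm{u}^2\le4(t+2\varepsilon)^2$, and $t\ge\frac12-2\varepsilon\ge\frac13$. The vectors $u_{++}/t$ and $v_{++}/t$ are nonnegative and supported on $X$. By \eqref{eq:blocks}, they have the required properties.
\end{proof}

\section{New bounds for lattices and superalgebras}\label{sec:bounds}

We first state the result for general character vectors. The proof of part (i) is the Hilbert--Schmidt argument of Donoho and Stark \cite{DS}.

\begin{theorem}\label{thm:general}
Let $F$ be a character vector satisfying (A) and (B), let $0<\varepsilon\le1/12$, and let $X$ be given by \eqref{eq:X}.
\begin{itemize}
\item[(i)] We have $\sum_{a\in X}d_a^2\ge\sqrt{1-9\varepsilon^2}\big/S_{00}$.
\item[(ii)] If $a\in I$ satisfies $S_{ab}=S_{00}d_ad_b$ for all $b\in X$, then $(N_a)_{b_1b_2}>0$ for some $b_1,b_2\in X$.
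\end{itemize}
\end{theorem}

\begin{proof}
Take $u,v$ from Lemma~\ref{lem:NS}, and let $\Pi$ be the coordinate projection onto $X$. Since $\Pi v=v$, we have $\norm{(1-\Pi)Su}\le3\varepsilon$. Together with $\Pi u=u$ and Lemma~\ref{lem:PF}, this gives
\[
1-9\varepsilon^2\le\norm{\Pi S\Pi u}^2\le\sum_{a,b\in X}|S_{ab}|^2\le S_{00}^2\Bigl(\sum_{a\in X}d_a^2\Bigr)^2,
\]
which is (i).

In (ii) we have $S_{ab}/S_{0b}=d_a$ on the support of $u$, so $N_aSu=d_aSu$. By Lemma~\ref{lem:PF},
\[
\norm{N_av-d_av}=\norm{(N_a-d_a)(v-Su)}\le6\varepsilon d_a\le d_a/2.
\]
Since $\norm{v}\ge1-3\varepsilon\ge3/4$, we get $\ip{N_av}{v}\ge d_a\norm{v}\bigl(\norm{v}-\tfrac12\bigr)>0$. As $v$ is nonnegative and supported on $X$, this proves (ii).
\end{proof}

\begin{theorem}\label{thm:lattice}
Let $L$ be a positive definite integral lattice of rank $n$, and let $0<\varepsilon\le1/12$. Let $Y\subset L^*/L$ be the set of cosets that contain a vector of norm less than $2H(n,\varepsilon)$.
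\begin{itemize}
\item[(i)] We have $|Y|\ge\sqrt{(1-9\varepsilon^2)\det L}$.
\item[(ii)] We have $Y^\perp\subset Y-Y$, where $Y^\perp$ is the set of cosets that have integral inner product with all cosets in $Y$.
\end{itemize}
In particular, if $L$ is not unimodular, then $L^*\setminus L$ contains a vector of norm less than
\[
\frac n{12}+260(n+24)^{1/3}+6.
\]
\end{theorem}

\begin{proof}
We use the character vector of Section~\ref{sec:lattices}. Let $\kappa=[L:L_0]$. The set $X$ is the preimage of $Y$ in $L^*/L_0$, so $|X|=\kappa|Y|$. Also $1/S_{00}=|I|^{1/2}=\kappa\sqrt{\det L}$. Hence (i) follows from Theorem~\ref{thm:general}(i).

If $a\in L^*/L_0$ maps to $Y^\perp$, then $S_{ab}=S_{00}$ for all $b\in X$. By Theorem~\ref{thm:general}(ii), $a=b_2-b_1$ with $b_1,b_2\in X$, which proves (ii).

Finally, if $Y=\{0\}$, then $Y^\perp=L^*/L$, and (ii) forces $L^*=L$. The last assertion now follows from \eqref{eq:explicit}.
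\end{proof}

Part (i) is the bound \eqref{eq:intro}. We may also let $\varepsilon$ depend on $n$. For large $n$, the choice $\varepsilon=n^{-1/8}$ gives $(1-O(n^{-1/4}))\sqrt{\det L}$ cosets with a vector of norm at most $n/12+O(n^{1/2})$. Since the unimodular case is covered by \cite{RS}, the dual of \emph{every} integral lattice has minimum at most $n/12+O(n^{1/3})$.

Part (ii) shows that the subgroup $\langle Y\rangle$ contains $Y^\perp$. As $|\langle Y\rangle|\cdot|Y^\perp|=\det L$, the number $|Y^\perp|^2$ divides $\det L$. Hence, if $\det L$ is squarefree, then $L^*/L$ is generated by vectors of norm at most $n/12+O(n^{1/3})$.

\begin{theorem}\label{thm:vosa}
Let $V$ be a positive rational vertex operator superalgebra of central charge $c$, and let $0<\varepsilon\le1/12$. Call a Neveu--Schwarz module $W$ light if $h(W)<H(c,\varepsilon)$.
\begin{itemize}
\item[(i)] We have $\sum_{W\ \mathrm{light}}d(W)^2\ge\sqrt{1-9\varepsilon^2}\;\mathcal D(V)$.
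\item[(ii)] Suppose that $W^a$ centralizes every irreducible $V_{\bar0}$-summand $W^b$ of a light module, in the sense that $S_{ab}=S_{00}d_ad_b$. Then $W^a$ occurs in the fusion product of two such summands.
\end{itemize}
In particular, if $V$ has a Neveu--Schwarz module other than itself, then it has one with
\[
h(W)<\frac c{24}+130(c+24)^{1/3}+3.
\]
\end{theorem}

\begin{proof}
We use the character vector of Section~\ref{sec:vosa}. The set $X$ labels the irreducible summands of the light modules. Let $\kappa=1$ if $V_{\bar1}=0$ and $\kappa=2$ otherwise. Then
\[
\sum_{a\in X}d_a^2=\kappa\sum_{W\ \mathrm{light}}d(W)^2\qquad\text{and}\qquad\frac1{S_{00}}=\kappa\,\mathcal D(V),
\]
so (i) follows from Theorem~\ref{thm:general}(i).

In (ii), Theorem~\ref{thm:general}(ii) gives $b_1,b_2\in X$ such that $W^{b_2}$ occurs in $W^a\boxtimes W^{b_1}$. Equivalently, $W^a$ occurs in $W^{b_2}\boxtimes W^{b_1'}$. This proves (ii), since $X$ is closed under taking contragredients.

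Finally, suppose that $V$ is the only light module. Then every $a$ with $s_a=1$ satisfies the hypothesis of (ii), so $W^a$ is a summand of $V$. Thus $V$ is the only Neveu--Schwarz module, and the last assertion follows from \eqref{eq:explicit}.
\end{proof}

In the diagonal conformal field theory built on $V$, each Neveu--Schwarz module is paired with its conjugate. A light module $W\ne V$ therefore gives a scalar primary field of dimension $2h(W)\le c/12+O(1+c^{1/3})$. The remaining case, in which $V$ is self-dual, is the one treated by H\"ohn \cite{Hoehn}. So the slope $1/12$ proposed in \cite{Hellerman} holds for unitary diagonal rational theories, whatever the number of modules.

\section{Examples}\label{sec:examples}

We first show that the count in Theorem~\ref{thm:lattice} is sharp, even when the determinant is exponentially large.

\begin{example}
Fix $\varepsilon$, let $n$ be large, and let $1\le k\le n/40$. By the Gilbert--Varshamov bound, there is a binary linear code $C$ of length $n$, dimension $k$ and minimum distance at least $2n/5$. Put
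\[
L=\{x\in\Z^n:\ip{x}{z}\equiv0\bmod 2\text{ for all }z\in C\}.
\]
Then $\det L=4^k$ and $L^*=\Z^n+\frac12C$. Every vector in $L^*\setminus\Z^n$ has norm at least $n/10$, which exceeds $2H(n,\varepsilon)$. Hence $Y\subset\Z^n/L$, and $|Y|\le2^k=\sqrt{\det L}$. The example also shows that $Y$ need not generate $L^*/L$.
\end{example}

The last two examples concern codes. The lattices in them are in general odd, and they may have many short vectors.

\begin{example}
Let $C\subset C^\perp$ be a self-orthogonal code of length $n$ over $\mathbb F_p$, where $p=2$ or $p=3$. The lattice $L=p^{-1/2}(C+p\Z^n)$ is integral, and $L^*/L\cong C^\perp/C$. The minimal norm of a coset is $1/p$ times the minimal weight of the corresponding coset of $C$. By Theorem~\ref{thm:lattice}, at least $(1-\delta)|C^\perp/C|^{1/2}$ cosets of $C$ in $C^\perp$ contain a word of weight at most $pn/12+O_\delta(n^{1/3})$. The constants $1/6$ and $1/4$ are those of the classical bounds for self-dual binary and ternary codes.
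\end{example}

\begin{example}
Consider an $[[n,k]]$ qubit stabilizer code, possibly degenerate. Identify the Pauli operators on one qubit, modulo phases, with $D_4^*/D_4$. The three nonzero classes have minimal norm $1$, and two classes have integral inner product exactly when the operators commute. The preimage $L$ of the stabilizer group in $(D_4^*)^n$ is therefore an integral lattice of rank $4n$. The group $L^*/L\cong\mathbb F_2^{2k}$ is the group of logical operators, and minimal norm equals minimal weight.

Since $\langle Y\rangle$ contains $Y^\perp$, it has dimension at least $k$. Hence the code has $k$ independent logical operators of weight at most $n/3+O(n^{1/3})$. Rains' shadow bound \cite{RainsQ} gives one logical operator of weight at most $n/3+O(1)$, while the duality for bipartitions in \cite{YC} gives $k$ independent ones of weight at most $\lceil n/2\rceil$.
\end{example}

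We have not optimized the constants, and our bounds improve on the packing bounds only in large rank. The term $n^{1/3}$ comes from Lemma~\ref{lem:rotation} alone, and we do not know whether it can be replaced by a constant in \eqref{eq:intro}. Nor do we claim that the slope $1/12$ is attained. For unimodular lattices it can be lowered very slightly \cite{RainsA}.

\end{document}
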